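# A short proof that the Ramsey-type König's lemma is weaker than weak König's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flood showed that his Ramsey-type König's lemma, even for arithmetically definable trees, does not imply weak König's lemma. His proof quotes Liu's theorem on avoiding PA degrees, which contains the difficulty. We give a proof from first principles, consisting of one greedily chosen ideal, one short lemma and a plain Mathias construction. The same argument proves Liu's theorems that $\mathsf{RT}^2_2$ implies neither $\mathsf{WKL}$ nor $\mathsf{WWKL}$. We also prove Flood's other main results without quoting any theorem on the strength of Ramsey's theorem.

## 1. Introduction

A set $H$ is *homogeneous for a path through* a binary tree $T$ if there is $c<2$ such that, for arbitrarily long $\sigma\in T$, we have $\sigma(x)=c$ for all $x\in H$ with $x<|\sigma|$. Flood [3] introduced three principles, each asserting that an infinite such $H$ exists:

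- $\mathsf{RKL}$ (now usually called $\mathsf{RWKL}$), for every infinite binary tree;
- $\mathsf{RKL}^{(1)}$, for the downward closure of every infinite set of binary strings;
- the scheme $\mathsf{RKL}^{(<\omega)}$, for every binary tree that is arithmetically definable with parameters and has arbitrarily long strings.

As usual, $\mathsf{RT}^2_2$ is Ramsey's theorem for 2-colourings $f$ of pairs. $\mathsf{SRT}^2_2$ is its restriction to *stable* colourings, those for which $\lim_y f(x,y)$ exists for all $x$. $\mathsf{DNR}$ says that for every $X$ there is a function $d$ with $d(e)\ne\Phi^X_e(e)$ whenever the latter converges.

Flood's main result is that $\mathsf{RKL}$ is a nontrivial, strict weakening of both $\mathsf{WKL}$ and $\mathsf{SRT}^2_2$. We state the separation from $\mathsf{WKL}$ in the strongest form he gives.

**Theorem A** (Flood). *Over $\mathsf{RCA}_0$:*

1. *Each of $\mathsf{WKL}$ and $\mathsf{SRT}^2_2$ implies $\mathsf{RKL}$, and $\mathsf{RKL}$ implies $\mathsf{DNR}$.*
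2. *$\mathsf{RKL}$ does not imply $\mathsf{SRT}^2_2$.*
3. *$\mathsf{RKL}$ does not imply $\mathsf{WKL}$. Indeed, $\mathsf{WKL}$ fails in some $\omega$-model of $\mathsf{RKL}^{(<\omega)}$.*

His principal further results are as follows. The implication to $\mathsf{SRT}^2_2$ is due to Yokoyama (see [3]).

**Theorem B.** *Over $\mathsf{RCA}_0$, we have $\mathsf{RT}^2_2\Rightarrow\mathsf{RKL}^{(1)}\Rightarrow\mathsf{SRT}^2_2$ and $\mathsf{RT}^2_2\not\Rightarrow\mathsf{RKL}^{(<\omega)}$. The implications*
$$\mathsf{ACA}_0\Rightarrow\mathsf{RKL}^{(<\omega)}\Rightarrow\mathsf{RKL}^{(1)}\Rightarrow\mathsf{RKL}$$
*are strict, and $\mathsf{RKL}^{(1)}$ is incomparable with $\mathsf{WKL}$.*

### Previous proofs

The hard part is A(3). Flood derives it from Liu's theorem [6]: if $C$ is not of PA degree, then for every set $A$ there is an infinite subset $H$ of $A$ or of its complement such that $C\oplus H$ is not of PA degree.

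Liu's proof (see also [4]) forces with many finite stems at once, together with a $\Pi^0_1$ class of partitions into a growing number of parts. The simplest proofs I know of are those of Monin and Patey. In [8, §5] they replace Liu's combinatorics by largeness classes. In [10] they develop partition regular classes and partition genericity, prove a pigeonhole lemma for partition genericity, and force with reservoirs that stay partition generic in a changing large class.

Wang [13, Theorem 3.1] deduced from Liu's theorem that every sequence of sets has a cohesive set of non-PA degree. Liu [7] extended his method to separate $\mathsf{RT}^2_2$ from $\mathsf{WWKL}$, which is König's lemma for binary trees of positive measure.

### What is new

The contribution is the proof in Sections 2 and 3. The statements are known.

Before the construction starts, we declare as many sets "small" as a greedy procedure allows. This one notion of smallness serves for every instance and every requirement. It has the following effects.

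- A condition is just a finite set and a reservoir that is not small. There is no second stem, no class attached to the condition, and no genericity to maintain.
- The pigeonhole step is immediate, because a union of two small sets is small by definition.
- The construction asks only whether the reservoir contains a finite set that produces a wrong answer. If it does not, the greedy choice supplies the finite cover needed to force divergence.
- The cohesive version and the separation from $\mathsf{WWKL}$ come from the same construction, with no further combinatorics.

Two ingredients are borrowed. Extracting a diagonally noncomputable function from failed searches for covers is Liu's idea, in the form given to it in [8, 10]. The greedy choice is a dual form of the minimal largeness classes that Monin and Patey use to control iterated jumps [9]. The simplification comes from combining the two.

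Sections 2 and 3 use only König's lemma, in the metatheory, and the fact that Turing ideals are $\omega$-models of $\mathsf{RCA}_0$. Sections 4 and 5 prove the rest of Theorems A and B by streamlined versions of known arguments.

## 2. The core argument

Fix a computable function $h\ge2$. A total function $d$ is *$h$-DNC* if, for all $n$, we have $d(n)<h(n)$, and $d(n)\neq\varphi_n(n)$ whenever $\varphi_n(n)$ converges. Call a set *weak* if it computes no $h$-DNC function. The empty set is weak.

Theorem A needs only the constant function $h=2$, for which "weak" means "not of PA degree".

**Theorem 1.** *Let $C$ be weak and let $A_0,A_1,\dots$ be arbitrary subsets of $\omega$. There is an infinite set $G$ such that $C\oplus G$ is weak and, for each $s$, one of $G\cap A_s$ and $G\setminus A_s$ is finite.*

### Small sets

A *family* is a $C$-c.e. set of nonempty finite subsets of $\omega$. For a family $W$, a set $X\subseteq\omega$ is *$W$-free* if no member of $W$ is a subset of $X$. Given a collection $\mathcal F$ of families, a set is *small* if it is a finite union of sets, each of which is $V$-free for some $V\in\mathcal F$. No effectiveness is required of these sets.

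Start with $\mathcal F$ containing only the family of all two-element sets, so that small means finite. Go through the countably many families in turn, and **add each one to $\mathcal F$ unless doing so would make $\omega$ small.** Fix the resulting $\mathcal F$, and call a set *large* if it is not small.

A finite union involves only finitely many families, so $\omega$ is large. Finite sets, subsets of small sets and finite unions of small sets are small.

**Lemma 2.** *Let $W_{n,i}$, for $n\in\omega$ and $i<h(n)$, be uniformly $C$-c.e. families, and put*
$$W=\bigcup\{W_{n,i}:\varphi_n(n){\downarrow}=i<h(n)\}.$$
*If $X$ is large and $W$-free, then for some $n$ there is a large $Y\subseteq X$ that is $W_{n,i}$-free for all $i<h(n)$.*

*Proof.* The set $W$ is a family. It is not in $\mathcal F$, since otherwise $X$ would be small. So $W$ was rejected, and there is a cover
$$\omega=S_1\cup\dots\cup S_m\cup Z_1\cup\dots\cup Z_k\tag{1}$$
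in which each $S_j$ is $V_j$-free for some $V_j\in\mathcal F$, and each $Z_j$ is $W$-free. Fix $m$, $k$ and $V_1,\dots,V_m$.

Let $P(n,i)$ say that there is a cover of the form (1) in which each $S_j$ is $V_j$-free and each $Z_j$ is $W_{n,i}$-free. Two facts hold.

- If $\varphi_n(n){\downarrow}=i<h(n)$, then $P(n,i)$ is true, because $W_{n,i}\subseteq W$.
- The relation $\neg P(n,i)$ is $C$-c.e. Indeed, by König's lemma, $P(n,i)$ fails exactly when some interval $[0,t)$ has no such cover with respect to the members of the families enumerated in $t$ steps.

Suppose that for every $n$ some $P(n,i)$ with $i<h(n)$ fails. Then $C$ can search for such an $i$, and so computes an $h$-DNC function. This is impossible, so there is an $n$ such that $P(n,i)$ holds for all $i<h(n)$.

In a cover witnessing $P(n,i)$, the sets $S_j$ are small. Hence any large set has large intersection with some $Z_j$, and therefore has a large $W_{n,i}$-free subset. Shrink $X$ in this way once for each $i<h(n)$. ∎

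### Proof of Theorem 1

For a nonempty finite set $D$, a computation with oracle $C\oplus D$ counts as convergent only if it does not query $D$ above $\max D$. We write $F<X$ if every element of $F$ is less than every element of $X$.

We maintain a finite set $F$ and a large set $X$ with $F<X$, starting from $F=\emptyset$ and $X=\omega$. The set $X$ only shrinks, and new elements of $F$ always come from $X$. The set $G$ is the union of the sets $F$.

At stage $s$, first move $\min X$ from $X$ into $F$. Then replace $X$ by one of $X\cap A_s$ and $X\setminus A_s$ that is large. These steps make $G$ infinite and take care of $A_s$.

Next, for $i<h(n)$, let
$$W_{n,i}=\{E \text{ finite and nonempty}: F<E\text{ and }\Phi_s^{C\oplus(F\cup E)}(n){\downarrow}=i\},$$
and define $W$ as in Lemma 2.

*Case 1: some $E\in W$ is a subset of $X$.* Add $E$ to $F$ and delete $[0,\max E]$ from $X$. Then $\Phi_s^{C\oplus G}(n){\downarrow}=\varphi_n(n)$ for some $n$.

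*Case 2: $X$ is $W$-free.* Take $n$ and $Y$ from Lemma 2, and replace $X$ by $Y$. If $\Phi_s^{C\oplus G}(n){\downarrow}=i<h(n)$, then a long enough initial segment of $G\setminus F$ would be a member of $W_{n,i}$ included in $Y$. So $\Phi_s^{C\oplus G}(n)$ does not converge to a value below $h(n)$.

In both cases $\Phi_s^{C\oplus G}$ is not $h$-DNC. ∎

## 3. Proof of Theorem A(3)

Take $h=2$ and $C_0=\emptyset$. Given a weak set $C_m$, apply Theorem 1 to a list of all sets arithmetical in $C_m$. Call the result $G_m$, and put $C_{m+1}=C_m\oplus G_m$. Then
$$\mathcal I=\{X: X\le_T C_m\text{ for some }m\}$$
is a Turing ideal consisting of weak sets.

Let $T$ be an infinite binary tree that is arithmetically definable with parameters in $\mathcal I$. Its leftmost path is arithmetical in some $C_m$. That path is therefore constant on a cofinite subset of $G_m$, and this subset belongs to $\mathcal I$. Hence $\mathcal I$ satisfies $\mathsf{RKL}^{(<\omega)}$, and in particular $\mathsf{RKL}$.

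The 2-DNC functions are the paths through an infinite computable binary tree, and $\mathcal I$ contains none of them. Hence $\mathsf{WKL}$ fails in $\mathcal I$. ∎

The same model gives both of Liu's separations.

**Corollary 3** (Liu [6, 7]). *There is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ in which $\mathsf{WWKL}$, and hence $\mathsf{WKL}$, fails. It can be taken to satisfy $\mathsf{RKL}^{(<\omega)}$ as well.*

*Proof.* Build $\mathcal I$ with $h(n)=2^{n+2}$. Cut each infinite binary sequence into consecutive blocks of lengths $2,3,4,\dots$, and read block $n$ as a number below $h(n)$. The sequences coding $h$-DNC functions form a $\Pi^0_1$ class of measure at least $1-\sum_n2^{-n-2}=1/2$. So $\mathsf{WWKL}$ fails in $\mathcal I$.

Let $f\le_T C_m$ be a 2-colouring of pairs, and write $G_m=\{g_0<g_1<\cdots\}$. By the choice of $G_m$, the limit $\ell(j)=\lim_r f(g_j,g_r)$ exists for each $j$. The function $\ell$ is arithmetical in $C_{m+1}$, so it has a constant value $c$ on a cofinite subset $J$ of $G_{m+1}$.

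From $\{g_j:j\in J\}$, repeatedly select the next element that has colour $c$ with all elements selected so far. This gives an infinite homogeneous set in $\mathcal I$. ∎

## 4. The rest of Theorem A

A *Scott set* is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{WKL}$. From here on we use the limit lemma and two textbook consequences of the Jockusch–Soare basis theorems [5]; see also [4] and [11, §VIII.2].

- **(HF)** There is a Scott set in which every function is bounded by a computable function.
- **(Low)** For every $C$ there is a set $M$ with $M'\equiv_T C'$ whose columns form a Scott set containing $C$.

Within $\mathsf{RCA}_0$ we use $\Sigma^0_1$ collection and bounded $\Sigma^0_1$ comprehension. The latter implies that a function from a nonempty set into a finite linear order attains a least and a greatest value.

### Proof of A(1)

These arguments are essentially Flood's.

*$\mathsf{WKL}\Rightarrow\mathsf{RKL}$.* A path through the tree is constant on some infinite set.

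*$\mathsf{SRT}^2_2\Rightarrow\mathsf{RKL}$.* Let $\sigma_y$ be the lexicographically least string of length $y$ in $T$, and put $f(x,y)=\sigma_y(x)$ for $x<y$. For fixed $x$, the string $\sigma_y{\restriction}(x+1)$ is lexicographically nondecreasing in $y$. It attains a greatest value, so $f$ is stable.

Let $H$ be infinite and $f$-homogeneous with colour $c$. For every $y\in H$, the string $\sigma_y$ has value $c$ on $H\cap[0,y)$, as required.

*$\mathsf{RKL}\Rightarrow\mathsf{DNR}$.* We use a variant of the tree of Jockusch that appears in [3]. Fix $X$, and let $D_v$ be the finite set with canonical index $v$. Exclude $\sigma$ from $T$ if, for some $e<|\sigma|$, the computation $\Phi^X_e(e)$ halts within $|\sigma|$ steps with a value $v$ such that
$$|D_v|=e+3,\qquad D_v\subseteq[0,|\sigma|),\qquad \sigma\text{ is constant on }D_v.$$
Each $e$ excludes at most a fraction $2^{-e-2}$ of the strings of each length, so $T$ is an infinite tree.

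Take $H$ from $\mathsf{RKL}$, and let $d(e)$ be the index of the set of the first $e+3$ elements of $H$. Arbitrarily long strings in $T$ are constant on $D_{d(e)}$, so $d(e)\neq\Phi^X_e(e)$. ∎

### Proof of A(2)

We use the usual construction of a bi-hyperimmune set.

**Lemma 4.** *For every $Z$ there is a $Z'$-computable $A:\omega\to2$ that is nonconstant on every infinite set $\{x_0<x_1<\cdots\}$ for which $t\mapsto x_t$ is bounded by a $Z$-computable function.*

*Proof.* At step $2e+c$, where $c<2$, suppose $A$ is defined on $[0,t)$. Put $A(t)=c$. If $\Phi_e^Z(t)$ converges, also give $A$ the value $c$ throughout $[t,\Phi^Z_e(t)]$.

If $\Phi^Z_e$ is a bound as in the statement, then $t\le x_t\le\Phi^Z_e(t)$, so $A(x_t)=c$. This happens for both values of $c$. ∎

Take $Z=\emptyset$, and write $A(x)=\lim_y f(x,y)$ with $f$ computable and 2-valued. Then $f$ is stable, and $A$ is constant on every infinite $f$-homogeneous set. So the Scott set in (HF) fails $\mathsf{SRT}^2_2$. It satisfies $\mathsf{RKL}$ by A(1). This completes the proof of Theorem A. ∎

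## 5. Proof of Theorem B

### 5.1. $\mathsf{RT}^2_2$ implies $\mathsf{RKL}^{(1)}$

Given an infinite set of strings, take its first member of length at least $y$, and let $\sigma_y$ be the initial segment of that member of length $y$. Apply $\mathsf{RT}^2_2$ to $f(x,y)=\sigma_y(x)$, and conclude as in A(1). ∎

### 5.2. $\mathsf{RKL}^{(1)}$ implies $\mathsf{SRT}^2_2$

Work in $\mathsf{RCA}_0+\mathsf{RKL}^{(1)}$. Given any 2-colouring $f$ of pairs, apply $\mathsf{RKL}^{(1)}$ to the set of strings $\langle f(0,y),\dots,f(y-1,y)\rangle$. We obtain an infinite set $H$ and a colour $c$ such that
$$\text{for each }x\in H,\quad f(x,y)=c\text{ for infinitely many }y.\tag{2}$$

We first derive the infinite pigeonhole principle for any finite number of colours. This replaces the appeal in [3] to the theorem of Chong, Lempp and Yang [2]. Ordering the colours by time is an idea adapted from Slaman [12].

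Suppose that $g:\mathbb N\to k$ takes each value only finitely often. We may assume that $g(x)=x$ for $x<k$. Let $\pi_y$ list the $k$ values in the order of their last occurrences below $y+k$. We compare such lists lexicographically.

*Claim. For each permutation $\tau$ of $k$, either $\pi_y<\tau$ for all sufficiently large $y$, or $\pi_y>\tau$ for all sufficiently large $y$.*

Let $a$ be the last entry of $\tau$, and let $t$ be greatest with $g(t)=a$. By bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ collection, there is $u$ such that every value occurring after $t$ occurs in $(t,u)$.

For $y\ge u$, the list $\pi_y$ begins with the values that do not occur after $t$, in an order independent of $y$. This block ends with $a$. It has length less than $k$, since it omits $g(t+1)$. So the first difference between $\pi_y$ and $\tau$ lies inside this fixed block, which proves the claim.

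Now put $f(x,y)=1$ if $\pi_x<\pi_y$, and $f(x,y)=0$ otherwise. Take $H$ and $c$ as in (2).

- If $c=1$, choose $x\in H$ with $\pi_x$ greatest. Since $H$ is infinite, the claim gives $\pi_y<\pi_x$ for all sufficiently large $y$.
- If $c=0$, choose $x\in H$ with $\pi_x$ least. The claim gives $\pi_y>\pi_x$ for all sufficiently large $y$.

Both cases contradict (2), so the pigeonhole principle holds.

Finally, let $f$ be any stable colouring, and take $H$ and $c$ as in (2). Then $\lim_y f(x,y)=c$ for all $x\in H$. For every $t$ there is $y\in H$ above $t$ with $f(x,y)=c$ for all $x\in H\cap[0,t]$. Otherwise the pigeonhole principle would give a single $x\in H$ with $f(x,y)\ne c$ for infinitely many $y$. Iterating the search for such a $y$ produces an infinite homogeneous set. ∎

### 5.3. $\mathsf{RT}^2_2$ does not imply $\mathsf{RKL}^{(<\omega)}$

By (Low), fix a Scott set $\mathcal S$ that contains $\emptyset'$ and whose members are all $\emptyset''$-computable. The next lemma is the first-jump control of Cholak, Jockusch and Slaman [1], carried out in one step.

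**Lemma 5.** *If $C'\in\mathcal S$ and $f\le_T C$ is a 2-colouring of pairs, then $f$ has an infinite homogeneous set $H$ with $(C\oplus H)'\in\mathcal S$.*

*Proof.* Take $M$ for $C$ as in (Low), and let $\mathcal M$ be its Scott set of columns. Boolean relations between columns are $M'$-decidable, and finiteness of a column is $M'$-c.e. So the nonprincipal ultrafilters on the Boolean algebra $\mathcal M$, coded as sets of column indices, form a nonempty $\Pi^0_1(M')$ class. Choose one, $U$, in $\mathcal S$. Then $Q=M'\oplus U$ is in $\mathcal S$.

For $i<2$, put
$$N_i(x)=\{y>x:f(x,y)=i\},\qquad B_i=\{x:N_i(x)\in U\}.$$
The sets $B_0,B_1$ form a $Q$-computable partition of $\omega$.

Suppose some $X\in U$ is included in some $B_i$. Repeatedly select $x=\min X$ and replace $X$ by $X\cap N_i(x)$. This gives an infinite homogeneous set $H\in\mathcal M$, and $(C\oplus H)'\le_T M'$. So we may assume that every $X\in U$ meets both $B_0$ and $B_1$.

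Using $Q$, we maintain finite sets $F_0,F_1$ and an index of a set $X\in U$. Each $F_i$ is homogeneous with colour $i$, and $X\subseteq N_i(x)$ for all $x\in F_i$. A finite set $E\subseteq X\cap B_i$ that is homogeneous with colour $i$ can be *added* to $F_i$: replace $F_i$ by $F_i\cup E$, and $X$ by $X\cap\bigcap_{x\in E}N_i(x)$. Let $H_i$ be the union of the sets $F_i$.

Start with $F_0=F_1=\emptyset$, $X=\omega$ and two counters $e_0=e_1=0$. At each stage, first add one element to $F_0$ and then one to $F_1$. Let $W_i$ consist of the nonempty finite sets $E>F_i$ that are homogeneous with colour $i$ and satisfy $\Phi_{e_i}^{C\oplus(F_i\cup E)}(e_i){\downarrow}$.

Ask whether $X$ can be partitioned into a $W_0$-free set $Z_0$ and a $W_1$-free set $Z_1$. Such partitions form a $\Pi^0_1(C\oplus X)$ class, so $M'$ can answer.

- If so, there is such a partition in $\mathcal M$, and $M'$ can find one. Replace $X$ by the part $Z_i$ that lies in $U$. This ensures $e_i\notin(C\oplus H_i)'$.
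- If not, some $X\cap B_i$ includes a member of $W_i$. Find one and add it to $F_i$. This ensures $e_i\in(C\oplus H_i)'$.

In either case, increase that counter $e_i$ by one. For some $i$ the counter tends to infinity, and then $(C\oplus H_i)'\le_T Q$. ∎

Iterate Lemma 5 from $C=\emptyset$, dovetailing over all colourings computable from the sets obtained. This gives an $\omega$-model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ whose members are all $\emptyset''$-computable.

Lemma 4 with $Z=\emptyset''$ gives an arithmetical $A$ that is nonconstant on every infinite set in this model. The tree of initial segments of $A$ shows that $\mathsf{RKL}^{(<\omega)}$ fails there. ∎

### 5.4. The hierarchy

The implications $\mathsf{ACA}_0\Rightarrow\mathsf{RKL}^{(<\omega)}\Rightarrow\mathsf{RKL}^{(1)}\Rightarrow\mathsf{RKL}$ follow from the definitions, A(1) and the fact that $\mathsf{ACA}_0$ proves $\mathsf{WKL}$.

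The first is strict by A(3). The second is strict by 5.1 and 5.3. The Scott set in (HF) satisfies $\mathsf{WKL}$ and $\mathsf{RKL}$ but not $\mathsf{SRT}^2_2$, so by 5.2 it fails $\mathsf{RKL}^{(1)}$. Thus the third is strict, and $\mathsf{WKL}$ does not imply $\mathsf{RKL}^{(1)}$. Conversely, $\mathsf{RKL}^{(1)}$ does not imply $\mathsf{WKL}$, by A(3). ∎

## References

1. P. Cholak, C. Jockusch and T. Slaman, *On the strength of Ramsey's theorem for pairs*, J. Symbolic Logic 66 (2001), 1–55.
2. C. T. Chong, S. Lempp and Y. Yang, *On the role of the collection principle for $\Sigma^0_2$-formulas in second-order reverse mathematics*, Proc. Amer. Math. Soc. 138 (2010).
3. S. Flood, *Reverse mathematics and a Ramsey-type König's Lemma*, J. Symbolic Logic 77 (2012); arXiv:1111.2526.
4. D. Hirschfeldt, *Slicing the Truth*, World Scientific, 2015.
5. C. Jockusch and R. Soare, *$\Pi^0_1$ classes and degrees of theories*, Trans. Amer. Math. Soc. 173 (1972), 33–56.
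6. J. Liu (Lu Liu), *$\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$*, J. Symbolic Logic 77 (2012), 609–620.
7. L. Liu, *Cone avoiding closed sets*, Trans. Amer. Math. Soc. 367 (2015), 1609–1630.
8. B. Monin and L. Patey, *Pigeons do not jump high*, Adv. Math. 352 (2019); arXiv:1803.09771.
9. B. Monin and L. Patey, *The weakness of the pigeonhole principle under hyperarithmetical reductions*, J. Math. Logic 21 (2021); arXiv:1905.08425.
10. B. Monin and L. Patey, *Partition genericity and pigeonhole basis theorems*, arXiv:2204.02705.
11. S. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
12. T. Slaman, *$\Sigma_n$-bounding and $\Delta_n$-induction*, Proc. Amer. Math. Soc. 132 (2004).
13. W. Wang, *Cohesive sets and rainbows*, Ann. Pure Appl. Logic 165 (2014); arXiv:1303.3329.
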